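\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Twisted holomorphic 1-forms without zeros on K\"ahler manifolds}
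\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to finite \'etale covers and bimeromorphic equivalence, the MRC quotients of compact K\"ahler manifolds whose cotangent bundle has a numerically flat subbundle. The proof uses a good minimal model of the quotient. A projective fivefold shows that the classification does not lift from the quotient to the manifold itself, even for an untwisted 1-form without zeros.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a compact K\"ahler manifold. Giving $g$ holomorphic 1-forms that are linearly independent at every point amounts to giving a trivial subbundle $\OO_X^{\oplus g}\subset\Omega_X^1$. For projective $X$, Popa and Schnell \cite{PS} proved that such a subbundle forces $\kappa(X)\le\dim X-g$. Church \cite{Chu} and Hao, Wang and Zhang \cite{HWZ} found the geometry behind this inequality: if $X$ has a good minimal model, then a finite \'etale cover of $X$ birationally splits off an abelian variety of dimension at least $g$. Church also treated the MRC quotient of a uniruled projective variety. The K\"ahler version is due to Pietig.

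\begin{theorem}[{\cite[Cor.~1.5]{Pie}}]\label{thm:pietig}
If a compact K\"ahler manifold $X$ has a good minimal model and $\Omega^1_X$ has a trivial subbundle of rank $g>0$, then some finite \'etale cover of $X$ is bimeromorphic to a locally trivial torus fiber bundle with trivial monodromy, compact K\"ahler base and fibers of dimension at least $g$.
\end{theorem}

Good minimal models have recently become available for all non-uniruled compact K\"ahler manifolds, see Remark~\ref{rem:gmm}. Two restrictions therefore remain in Theorem~\ref{thm:pietig}: the subbundle is trivial, and $X$ is not uniruled. Our main result allows any numerically flat subbundle and any $X$. Here torus fiber bundles need not be locally trivial.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold whose MRC quotient has a good minimal model, and let $\F\subset\Omega^1_X$ be a numerically flat subbundle of rank $g>0$.
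\begin{enumerate}[label=(\roman*)]
\item The bundle $\F$ is hermitian flat.
\item There is a finite \'etale cover $X'\to X$ whose MRC quotient is bimeromorphic to a torus fiber bundle $\pi\colon Z\to W$ of compact K\"ahler manifolds, in such a way that $\F|_{X'}$ comes from a local subsystem of $R^1\pi_*\C$ of type $(1,0)$. In particular, the fibers of $\pi$ have dimension at least $g$.
\item If $\F$ has finite monodromy, which is automatic for $g=1$, then $\pi$ can be chosen locally trivial with trivial monodromy.
\end{enumerate}
Conversely, if $\pi\colon Z\to W$ is a torus fiber bundle of compact K\"ahler manifolds, then every local subsystem of $R^1\pi_*\C$ of type $(1,0)$ comes from a hermitian flat subbundle of $\Omega_Z^1$.
\end{theorem}

Theorem~\ref{thm:pietig} is the case where $\F$ is trivial and $X$ is its own MRC quotient. One would like to have the conclusion for $X$ itself in the uniruled case too. In the same spirit, Hao and Schreieder conjectured that a smooth projective variety with a 1-form without zeros is birational to one that is smooth over a positive-dimensional abelian variety \cite[Conj.~1.7]{HS}. Our second result shows that both statements fail, and that finite \'etale covers do not repair them.

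\begin{theorem}\label{thm:counter}
For every $n\ge5$ there is a smooth projective $n$-fold $X$ with a holomorphic 1-form without zeros and with the following property. No compact K\"ahler manifold bimeromorphic to a finite \'etale cover of $X$ is a torus fiber bundle or admits a holomorphic submersion onto a positive-dimensional torus.
\end{theorem}

There is no such variety in dimension at most three \cite{HS}. We do not know whether one exists in dimension four.

\begin{remark}\label{rem:gmm}
The MRC quotient is not uniruled, so its canonical bundle is pseudo-effective by \cite{Ou}. It then has a good minimal model by Hacon and Wang \cite[Cor.~1.2]{HW}, who build on OpenAI's abundance theorem. Granting these preprints, Theorem~\ref{thm:main} holds for every compact K\"ahler manifold. We keep the hypothesis in the statement so that no proof below depends on them.
\end{remark}

\begin{remark}
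Local triviality can fail in Theorem~\ref{thm:main}. A quaternion algebra over a real quadratic field that is split at exactly one real place gives a non-isotrivial family of abelian fourfolds over a compact Shimura curve. The other real place contributes a rank two local subsystem of type $(1,0)$ with infinite monodromy. On the total space, and on its finite \'etale covers, all untwisted 1-forms come from the base curve and have zeros.

The hypothesis on $\F$ cannot be weakened to nefness of $\F^\vee$, see Example~\ref{ex:nef}. Numerically flat subbundles of the \emph{tangent} bundle are studied in \cite{PT,DPPT}. In that setting the directions of the tori are given from the start, whereas we have to produce them.
\end{remark}

\subsection{Outline of the argument}
We first show that $\F$ injects into the cotangent bundle of the general Iitaka fiber of the MRC quotient. As in \cite{PS} and in Villadsen's proof \cite{Vil}, we transport an exact Koszul complex to a ramified cover, and as in \cite{Chu} we start from a line subsheaf of $\Omega_X^r$. Those proofs rely on generic vanishing on an abelian variety, and a twisted form need not come from an abelian variety. We take one more double cover instead, and integrate over its ramification divisor.

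The Galois conjugates of $\F$ then determine a rational variation of Hodge structures inside the first cohomology of the Iitaka fibers. The corresponding tori act on the fibers of the minimal model, as in \cite{Chu,Pie}. We do not extend this action. We show that its orbits are the fibers of a meromorphic fibration, and that every torus fibration whose monodromy extends over the total space becomes bimeromorphic to a torus fiber bundle on a finite \'etale cover.

For Theorem~\ref{thm:counter}, we construct a fibration in sextic del Pezzo surfaces over $C_1\times C_2\times C_3$, where $C_1$ has genus at least two and $C_2,C_3$ are elliptic curves. The maps to $C_2$ and $C_3$ have disjoint critical loci, as in an example of Schreieder and Yang \cite{SY}. Their critical loci can be blown down. Ours are protected by two Brauer classes that come from K3 surfaces and survive on all finite \'etale covers.

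\subsection{Conventions and notation}
Manifolds are connected. A fibration is a proper surjective holomorphic map with connected fibers. A torus fiber bundle is a smooth fibration whose fibers are positive-dimensional complex tori. Subbundles are locally split. A vector bundle is hermitian flat if it comes from a unitary representation of the fundamental group, and numerically flat if it and its dual are nef. Good minimal models are understood as in \cite{Pie}; in particular they are terminal. The MRC quotient, i.e.\ the base of the maximal rationally connected fibration, is always represented by a compact K\"ahler manifold. We write $e$ for the topological Euler characteristic.

\section{Preliminaries}
\subsection{Flat bundles}
On a compact K\"ahler manifold, a numerically flat bundle is an iterated extension of hermitian flat bundles \cite[Thm.~1.18]{DPS}, and it carries a flat connection \cite[\S3]{Sim}. The Hodge decomposition and the $\partial\bar\partial$-lemma hold for forms with hermitian flat coefficients. In particular, holomorphic forms with such coefficients are closed.

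\begin{theorem}[{\cite[1.12, 1.13]{Del}}]\label{thm:deligne}
The local system of a polarizable complex variation of Hodge structures on a smooth quasi-projective variety is semisimple. Its isotypic components are subvariations, and its simple factors underlie polarizable variations.
\end{theorem}

\begin{lemma}\label{lem:descent}
Let $\psi\colon X\to R$ be a fibration of compact K\"ahler manifolds with rationally connected general fiber, for instance a modification. Then flat bundles on $X$ descend to $R$. So do $\OO_X$-linear maps between flat bundles, and maps from flat bundles to $\Omega_X^1$.
\end{lemma}
\begin{proof}
We have $\pi_1(X)\cong\pi_1(R)$ by \cite[Thm.~5.2]{Kol} and \cite[Thm.~4.1]{BC}. By the projection formula, it remains to see that $\psi_*\Omega_X^1=\Omega_R^1$. This is clear where $\psi$ is smooth, as the fibers carry no holomorphic 1-forms. Let $\kappa$ be a K\"ahler form for which the fibers have volume one. For a local section $\alpha$ of $\psi_*\Omega^1_X$, the current $\psi_*(\alpha\wedge\kappa^{\dim X-\dim R})$ is $\bar\partial$-closed of type $(1,0)$. Up to a constant factor, it is the required holomorphic extension.
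\end{proof}

We use the same letter for a flat bundle and for its descent.

\subsection{Torus fiber bundles}
\begin{lemma}\label{lem:bundle}
Let $\pi\colon Z\to W$ be a torus fiber bundle of compact K\"ahler manifolds.
\begin{enumerate}[label=(\roman*)]
\item $Z$ is not simply connected.
\item A local subsystem $\mathbb F\subset R^1\pi_*\C$ of type $(1,0)$ is unitary. The bundle $\pi^*\mathbb F\otimes\OO_Z$ is a direct summand of $\Omega^1_{Z/W}$, and it lifts to a subbundle of $\Omega_Z^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Deligne's degeneration theorem, $R\pi_*\C\cong\bigoplus R^i\pi_*\C[-i]$. If $Z$ were simply connected, then so would be $W$, and we would get $b_1(Z)>0$. This proves (i).

The polarization given by a K\"ahler class is definite on $\mathbb F$. Hence $\mathbb F$ is unitary, and its orthogonal complement splits it off from $\pi_*\Omega^1_{Z/W}$. The inclusion of $\mathbb F$ is a section of $R^1\pi_*\C\otimes\mathbb F^\vee$, so it lifts to $H^1(Z,\pi^*\mathbb F^\vee)$. The $(1,0)$-part of a lift is a map $\pi^*\mathbb F\otimes\OO_Z\to\Omega_Z^1$ that induces the given inclusion on every fiber.
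\end{proof}

The next result is a variant of Koll\'ar's criterion for a fibration in abelian varieties to be virtually birational to an abelian scheme \cite[\S6]{Kol}. Its proof uses two facts about a fibration $h\colon X\to W$ of compact K\"ahler manifolds. The complex $Rh_*\R$ is a direct sum of shifted intersection complexes \cite[Thm.~0.5]{Sai}, and the sheaves $R^ih_*K_X$ are torsion free \cite{Tak}.

\begin{proposition}\label{prop:smoothing}
Let $h\colon X\to W$ be a fibration of compact K\"ahler manifolds which is a torus fiber bundle over a dense Zariski open set $W^\circ$. Let $\Lambda$ be the local system of the groups $H_1(X_w,\Z)$ on $W^\circ$, and suppose that $h^*\Lambda$ extends to a local system on $X$. Then a finite \'etale cover of $X$ is bimeromorphic to a torus fiber bundle of compact K\"ahler manifolds, whose general fibers are finite \'etale covers of fibers of $h$.
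\end{proposition}
\begin{proof}
Whenever we pass to a finite \'etale cover of $X$, we replace $h$ by a smooth K\"ahler model of the Stein factorization, modifying nothing over a dense open set of the base.

\emph{Step 1: the Jacobian extends.} After a finite \'etale cover, the monodromy group of $h^*\Lambda$ is torsion free. It is also the monodromy group of $\Lambda$. A small loop around a prime divisor in $W\setminus W^\circ$ has a power that lifts to a null-homotopic loop in $X$. Its monodromy is thus torsion, hence trivial, and $\Lambda$ extends to $W$. A K\"ahler class $\kappa$ on $X$ polarizes $\Lambda_\R$. The local period maps take values in the Siegel space, which is a bounded convex domain, so they extend across $W\setminus W^\circ$. We obtain a holomorphic vector bundle $\mathcal V$ on $W$ that contains $\Lambda$ as a family of lattices, with $\mathcal V_w/\Lambda_w\cong X_w$ for $w\in W^\circ$.

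\emph{Step 2: a topological splitting.} The intersection complex of $\Lambda_\R^\vee$ is $\Lambda^\vee_\R$ itself, so $\Lambda_\R^\vee[-1]$ is a direct summand of $Rh_*\R$. Hence restriction to the fibers
\[
H^1(X,h^*\Lambda_\Q)\longrightarrow H^0(W^\circ,\operatorname{End}\Lambda_\Q)
\]
is surjective. Let $p$ be a preimage of the identity. A cocycle representing $p$ defines an affine action of $\pi_1(X)$ on $\frac1N\Lambda_w$ for some $N$. The fundamental group of $X_w$ acts trivially on the finite set $\frac1N\Lambda_w/\Lambda_w$. Passing to the cover given by the stabilizer of $0$ in this set does not change the fibers, and makes $p$ an integral class.

\emph{Step 3: $R^1h_*\OO_X$ is torsion free.} Let $m$ be the relative dimension. Torsion freeness gives $R^ih_*K_X=0$ for $i>m$, and shows that the trace $R^mh_*K_X\to K_W$ is injective. The trace is surjective, as one sees by multiplying pulled back forms with $\kappa^m$. Relative duality now gives an exact sequence
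\[
0=\mathcal Ext^1(R^mh_*K_X,K_W)\longrightarrow R^1h_*\OO_X\longrightarrow\mathcal Hom(R^{m-1}h_*K_X,K_W),
\]
whose last term is torsion free.

\emph{Step 4: the model.} Let $\bar p\in H^1(X,h^*\mathcal V)$ be the image of $p$. For $w\in W^\circ$, the class $p|_{X_w}$ is induced by a holomorphic map $X_w\to\mathcal V_w/\Lambda_w$, so $\bar p|_{X_w}=0$. By Step 3, $\bar p$ vanishes in $H^0(W,R^1h_*\OO_X\otimes\mathcal V)$. It is therefore the pullback of the class of a $\mathcal V$-torsor $\tilde Z\to W$. This means that the $h^*\Lambda$-torsor $p$ admits a $\Lambda$-equivariant holomorphic map to $\tilde Z$ over $W$. Dividing by $\Lambda$, we get
\[
a\colon X\longrightarrow Z:=\tilde Z/\Lambda .
\]
Over $w\in W^\circ$, this is a map of tori that is an isomorphism on $H_1(-,\Z)$. Thus $a$ is bimeromorphic.

Finally, let $\alpha$ be a smooth closed real $(1,1)$-form in the class $a_*\kappa$. On every fiber of $Z\to W$ it represents the polarization. There is a smooth function $\phi$ on $Z$ such that $\alpha+i\partial\bar\partial\phi$ is translation invariant, hence positive, on every fiber. Adding a large multiple of a K\"ahler form of $W$ shows that $Z$ is K\"ahler.
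\end{proof}

\subsection{\textit{K}-trivial varieties}
We need the following consequence of the singular Beauville--Bogomolov decomposition.

\begin{theorem}[{\cite[Cor.~2.16]{Pie}}]\label{thm:isogeny}
Let $F_0$ be a compact K\"ahler variety with terminal singularities and torsion canonical class. Then $\Aut^\circ(F_0)\to\Alb(F_0)$ is an isogeny.
\end{theorem}

\begin{lemma}\label{lem:finite}
Let $F$ be a K\"ahler resolution of such a variety $F_0$. Let $\F$ be a hermitian flat bundle on $F$ that is a subsheaf of an extension of $\Omega_F^1$ by a trivial bundle. Then $\F$ has finite monodromy.
\end{lemma}
\begin{proof}
Since $\kappa(F)=0$, every linear representation of $\pi_1(F)$ has virtually abelian image \cite[Thms.~5.1, 7.8]{Cam}; see also \cite{CCE}. A finite \'etale cover of $F$ resolves a quasi-\'etale cover of $F_0$, which is again terminal with torsion canonical class. So we may assume that $\F$ is a sum of line bundles $P\in\Pic^0(F)$, and we must show that each $P$ is torsion.

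If $P$ has a non-zero map to $\OO_F$, then it is trivial. Otherwise there is a non-zero map $P\to\Omega^1_F$. Pull it back along the orbit map from $\Aut^\circ(F_0)$ to the smooth locus of $F_0$ through a general point. The pullback of the cotangent bundle is equivariant under translations, hence trivial. So $P$ becomes trivial on $\Aut^\circ(F_0)$, and Theorem~\ref{thm:isogeny} shows that $P$ is torsion.
\end{proof}

\section{Popa--Schnell for flat subbundles}
\begin{theorem}\label{thm:PS}
Let $\psi\colon X\dashrightarrow R$ be a dominant meromorphic map of compact K\"ahler manifolds with $\kappa(R)\geq0$, and let $f\colon R\dashrightarrow Y$ be the Iitaka fibration. Let $\mathcal G\subset\Omega^1_X$ be a hermitian flat subbundle that is contained in $(f\circ\psi)^*\Omega^1_Y$ at a general point. Then $\mathcal G=0$.
\end{theorem}
\begin{proof}
Suppose that $\mathcal G\ne0$, so that $\dim Y>0$. Put $n=\dim X$ and $r=\dim R$. Let $\mathcal M\subset\Omega_X^r$ be the saturated subsheaf that generically equals $\psi^*K_R$. It is a line bundle. For suitable $d$, pluricanonical forms on $R$ pull back to sections $s_0,\dots,s_N$ of $\mathcal M^d$ that define $f\circ\psi$.

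\emph{Step 1: a cover.} Taking roots and resolving, we find a generically finite surjection $\varphi_1\colon X_1\to X$ from a compact K\"ahler manifold, and sections $t_i$ of $\varphi_1^*\mathcal M$ with $t_i^d=\varphi_1^*s_i$, such that $[t_0:\dots:t_N]$ extends to a morphism $X_1\to\PP^N$. Let $\hat X\to X_1$ be the double cover branched along the preimage of a general quadric $\{q=0\}$. It is a compact K\"ahler manifold, with maps $\varphi\colon\hat X\to X$ and $h\colon\hat X\to\PP^N$. The covering involution $\iota$ fixes pointwise the ramification divisor $H\in|h^*\OO(1)|$, which is smooth. The section
\[
t:=\sqrt{q(t_0,\dots,t_N)}\in H^0(\hat X,\varphi^*\mathcal M)
\]
satisfies $\iota^*t=-t$. At a general point, $\varphi^*\mathcal G$ lies in the image of $h^*\Omega^1_{\PP^N}$.

\emph{Step 2: the Koszul complex.} For $0\le p\le r$ put $C^p=\Sym^{r-p}\mathcal G\otimes\Omega_X^p$, with differential
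\[
\delta(\gamma_1\cdots\gamma_m\otimes\alpha)=\sum_j\gamma_1\cdots\widehat{\gamma_j}\cdots\gamma_m\otimes(\gamma_j\wedge\alpha).
\]
As $\mathcal G$ is a subbundle, the only cohomology sheaf of $C^\bullet$ is $\bigwedge^r(\Omega_X^1/\mathcal G)$, in degree $r$. Let $u\in H^0(X,\Omega^r_X\otimes\mathcal M^{-1})$ be the tautological section. Generically we have $0\neq\mathcal G\subset\psi^*\Omega_R^1$, so $u$ maps to zero in $\bigwedge^r(\Omega^1_X/\mathcal G)\otimes\mathcal M^{-1}$. Hence its class in $\mathbb H^r(X,C^\bullet\otimes\mathcal M^{-1})$ vanishes.

The same formula defines a complex $\hat C^p=\varphi^*\Sym^{r-p}\mathcal G\otimes\Omega^p_{\hat X}$. Pullback followed by multiplication with $t$ is a map of complexes from $C^\bullet\otimes\mathcal M^{-1}$ to $\hat C^\bullet$. So the non-zero anti-invariant $r$-form $\hat u:=t\,\varphi^*u$ has trivial class in $\mathbb H^r(\hat X,\hat C^\bullet)$.

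\emph{Step 3: a holomorphic primitive.} We argue as in \cite[\S3]{GL}. The inclusion of $\mathcal G$ is a holomorphic 1-form with values in $\mathcal G^\vee$, hence closed. Thus $\delta$ anticommutes with $\partial$ and $\bar\partial$. Let $\mathcal A$ be the Dolbeault double complex of $\hat C^\bullet$. By the $\partial\bar\partial$-lemma, the maps of double complexes
\[
\mathcal A\longleftarrow\ker\partial\longrightarrow\ker\partial/\operatorname{im}\partial
\]
induce isomorphisms on $\bar\partial$-cohomology, hence on total cohomology, and $\bar\partial$ vanishes on the last one. Its terms of bidegree $(p,0)$ are the spaces of holomorphic forms. We conclude that
\[
\hat u=\delta v\qquad\text{for some }v\in H^0(\hat X,\varphi^*\mathcal G\otimes\Omega^{r-1}_{\hat X}).
\]
Replacing $v$ by $\frac12(v-\iota^*v)$, we may assume that $\iota^*v=-v$.

\emph{Step 4: the contradiction.} Since $\iota$ is the identity on $H$, the pullback of $v$ to $H$ is zero. Write $v=\sum_a\gamma_a\otimes v_a$ in a local flat orthonormal frame of $\mathcal G$. The form $\Phi=i^{(r-1)^2}\sum_av_a\wedge\bar v_a$ is globally defined and closed. For a K\"ahler form $\kappa$ on $\hat X$ and the normalized Fubini--Study form $\omega_{FS}$, we get
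\[
\int_{\hat X}\Phi\wedge h^*\omega_{FS}\wedge\kappa^{n-r}=\int_H\Phi\wedge\kappa^{n-r}=0 .
\]
At any point we can write $h^*\omega_{FS}=i\sum_j\eta_j\wedge\bar\eta_j$, where the $\eta_j$ span the image of $h^*\Omega^1_{\PP^N}$. The integrand on the left is a positive multiple of $\sum_{a,j}|\eta_j\wedge v_a|^2\kappa^n$. So all $\eta_j\wedge v_a$ vanish. By Step 1, $\hat u=\sum_a\varphi^*\gamma_a\wedge v_a$ then vanishes at a general point, which is a contradiction.
\end{proof}

\subsection{Application to the Iitaka fibration}\label{sec:iitaka}
Let $X$ be as in Theorem~\ref{thm:main}, and let $R^{\min}$ be a good minimal model of its MRC quotient. Choose a K\"ahler resolution $R\to R^{\min}$ that is an isomorphism over the smooth locus. Let $f\colon R\to R^{\min}\to Y$ be the Iitaka fibration, and let $Y^\circ\subset Y$ be a smooth dense Zariski open set over which $f$ is smooth. We may assume that $R^{\min}\to Y$ is flat over $Y^\circ$, and that its fibers $R^{\min}_y$ there are terminal, have torsion canonical class, and are resolved by $R_y$.

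Finite \'etale covers of $X$ correspond to those of $R$. These have good minimal models, and their Iitaka fibrations are obtained from $f$ by Stein factorization \cite[Lem.~2.4]{Pie}. We may thus freely pass to such covers.

\begin{proposition}\label{prop:inject}
Let $\F\subset\Omega^1_X$ be a hermitian flat subbundle. After a finite \'etale cover, its monodromy group is torsion free, and its local system on $f^{-1}(Y^\circ)$ is the pullback of a local system $\mathbb F$ on $Y^\circ$. Restriction of forms to the fibers embeds $\mathbb F$ into $R^1f_*\C$.
\end{proposition}
\begin{proof}
The first claim is Selberg's lemma. By Lemma~\ref{lem:descent}, $\F$ is a subsheaf of $\Omega_R^1$. On a general fiber $R_y$ it has finite monodromy by Lemma~\ref{lem:finite}, hence trivial monodromy. This gives $\mathbb F$. Flat sections of $\F$ are closed 1-forms, so restriction defines a map of local systems $\mathbb F\to R^1f_*\C$. Since $\pi_1(f^{-1}(Y^\circ))$ surjects onto $\pi_1(R)=\pi_1(X)$, the kernel defines a hermitian flat subbundle $\mathcal G\subset\F$ on $X$. An exact holomorphic 1-form on $R_y$ is zero, so $\mathcal G$ satisfies the hypothesis of Theorem~\ref{thm:PS}. Hence $\mathcal G=0$.
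\end{proof}

\section{Proof of the main result}
We keep the notation of Section~\ref{sec:iitaka}. Assume for now that $\F\ne0$ is hermitian flat, and that we have passed to the cover of Proposition~\ref{prop:inject}.

\begin{construction}\label{con:H}
A K\"ahler class polarizes the variation $R^1f_*\R$ on $Y^\circ$. Let $H_\C\subset R^1f_*\C$ be the sum of the isotypic components that belong to $\Aut(\C)$-conjugates of simple factors of $\mathbb F$. Let $H'_\C$ be the sum of the other components. Both are stable under $\Aut(\C)$. By Theorem~\ref{thm:deligne}, we obtain a decomposition of rational variations of Hodge structures
\[
R^1f_*\Q=H\oplus H',\qquad\mathbb F\subset H_\C .
\]
The local system $f^*H_\C$ is a sum of conjugates of summands of the local system of $\F$. Hence $f^*H$ extends to a local system on $R$.

By Theorem~\ref{thm:isogeny}, there is a unique subtorus $A_y\subset\Aut^\circ(R_y^{\min})$ such that $H_1(A_y,\Q)\subset H_1(R_y,\Q)$ is the annihilator of $H'_y$. It acts with finite stabilizers, and restriction identifies $H_y$ with the first rational cohomology of each orbit in the smooth locus.
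\end{construction}

\begin{lemma}\label{lem:orbits}
After a modification of $R$, there is a fibration $h\colon R\to W$ of compact K\"ahler manifolds whose general fiber is an orbit of some $A_y$.
\end{lemma}
\begin{proof}
Shrink $Y^\circ$ so that the direct image of the relative tangent sheaf of $R^{\min}\to Y$ is locally free there, with fibers $\operatorname{Lie}\Aut^\circ(R^{\min}_y)$. By Theorem~\ref{thm:isogeny}, contraction with 1-forms identifies it with $(f_*\Omega^1_{R/Y})^\vee$. As $H'$ is a subvariation, the Lie algebras of the $A_y$ form a holomorphic subbundle. Let $R^*\subset R$ be the smooth locus of $R^{\min}$ over $Y^\circ$. The orbits in $R^*$ are then the leaves of a regular holomorphic foliation, and they are compact.

Some leaf has trivial holonomy \cite{EMT}. By Reeb stability, the foliation is given near this leaf by a proper submersion onto a ball $U$. Thus $U$ is an open subset of an irreducible component $W$ of the Douady space of $R$. This component is compact and bimeromorphic to a K\"ahler manifold \cite{Fuj}.

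The smooth members contained in $R^*$ form a Zariski open subset of $W$. On it, tangency to the foliation is a closed analytic condition that holds on $U$, so it holds everywhere. Hence the general member is a leaf, and the universal family maps bimeromorphically onto $R$. This map is an open embedding over $U$, so the meromorphic map $R\dashrightarrow W$ is holomorphic along its general fiber. Replacing $W$ by a smooth K\"ahler model and resolving the indeterminacies gives $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse statement is Lemma~\ref{lem:bundle}(ii).

Suppose first that $\F$ is hermitian flat. On a dense Zariski open subset of $R$ we have $h^*R^1h_*\Q\cong f^*H$, and this local system extends to $R$. So Proposition~\ref{prop:smoothing} applies to $h$. It gives a finite \'etale cover $X'\to X$ whose MRC quotient is bimeromorphic to a torus fiber bundle $\pi\colon Z\to W$. The general fiber of $\pi$ is an \'etale cover of an orbit. Hence the local system of $\F$ descends to $W$, and restriction of forms maps it to a subsystem of $R^1\pi_*\C$ of type $(1,0)$. This map is injective because $\mathbb F\subset H_\C$. This proves (ii).

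If $\F$ has finite monodromy, then $\mathbb F$ is trivial by our choice of cover, and so is $H$. Thus $\pi$ has trivial monodromy. Its period map goes from the compact manifold $W$ to a bounded domain and is constant, so $\pi$ is locally trivial. If $g=1$, then the monodromy of $\mathbb F\subset R^1f_*\C$ acts by algebraic integers. All conjugates of $\mathbb F$ underlie polarizable variations of rank one by Theorem~\ref{thm:deligne}, so they are unitary. By Kronecker's theorem, the monodromy is finite. This proves (iii).

It remains to prove (i), which we do by induction on $g$. Let $\F$ be numerically flat. Choose a non-zero hermitian flat subbundle $\F_1\subset\F$ with numerically flat quotient, and apply (ii) to $\F_1$. By Lemma~\ref{lem:descent}, the maps $\F_1\to\F\to\Omega^1_{X'}$ descend to $Z$. By Lemma~\ref{lem:bundle}(ii), the composition
\[
\F_1\longrightarrow\F\longrightarrow\Omega^1_Z\longrightarrow\Omega^1_{Z/W}
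\]
has a left inverse. So $\F_1\subset\F$ splits on $Z$. It therefore splits on $X'$, and on $X$ by taking the trace. A complement of $\F_1$ is a numerically flat subbundle of $\Omega_X^1$ of smaller rank, and is hermitian flat by induction.
\end{proof}

\begin{example}\label{ex:nef}
Let $a_1,a_2$ be sextic polynomials with twelve distinct roots in total, and let $p_i\colon S_i\to\PP^1$ be the rational elliptic surface $y^2=x^3+a_i(t)$. Then $X=S_1\times_{\PP^1}S_2$ is a simply connected Calabi--Yau threefold \cite{Sch}. By Lemma~\ref{lem:bundle}(i), it is not bimeromorphic to a K\"ahler torus fiber bundle.

Near a smooth fiber, $p_i$ is locally trivial, so the 1-form on that fiber lifts to a local section of $p_{i*}\Omega^1_{S_i}$. For $k\gg0$, choose general sections $\theta_i$ of $p_{i*}\Omega^1_{S_i}\otimes\OO(k)$. For each $t\in\PP^1$ there is then an $i$ such that $p_i^{-1}(t)$ is smooth and $\theta_i$ restricts to a non-zero form on it. Thus $\theta_1+\theta_2$ has no zeros. It defines a line subbundle of $\Omega^1_X$ whose dual is nef.
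\end{example}

\section{The uniruled case}
We now prove Theorem~\ref{thm:counter}. A sextic del Pezzo surface is governed by a double cover, a triple cover, and a Brauer class on each of them. This is due to Blunk over a field \cite{Blu}; for families, see \cite{AHTV,Kuz,KT}. We build the family that we need directly, as a moduli space of quiver representations. Throughout, $d\in\{2,3\}$, and Brauer groups and twisted sheaves refer to the \'etale topology.

\subsection{Two covers and two Brauer classes}
Let $P=P_1\times P_2\times P_3$ be a product of three projective lines. The sheaf in the next lemma is a twisted Poincar\'e sheaf of the kind studied in \cite{DP}.

\begin{lemma}\label{lem:K3}
There are smooth projective surfaces $T_d$, finite morphisms $(p_d,q_d)\colon T_d\to P_1\times P_d$ of degree $d$, classes $\beta_d\in\Br(T_d)$, and a $(\beta_3-\beta_2)$-twisted coherent sheaf $\N$ on $T_2\times_{P_1}T_3$, with the following properties.
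\begin{enumerate}[label=(\roman*)]
\item The fibers of $(p_d,q_d)$ have embedding dimension at most one. The critical set of $q_d$ is finite and non-empty.
\item The class $\beta_2$ has order $3$, and $\beta_3$ has order $2$.
\item The sheaf $\N$ is invertible over the complement of a finite set $\Sigma\subset P$. At each point of $\Sigma$ there are analytic coordinates $\tau,e_2,e_3$ on the three factors in which
\[
T_2=\{u^2-e_2u+\tau=0\},\qquad T_3=\{w^2-e_3w+\tau=0\}\sqcup(\text{an \'etale sheet}).
\]
On the first component of the fiber product, $\N$ is isomorphic to the ideal $(u,w)$. On the second it is free of rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_2$ be the double cover of $P_1\times P_2$ branched along a very general curve of bidegree $(4,4)$. It is a K3 surface whose Picard group is generated by the fibers of $p_2$ and $q_2$. Both maps are genus one fibrations without a section, with $24$ singular fibers, each irreducible with one node.

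We use Ogg--Shafarevich theory, see \cite[Ch.~11, \S5]{Huy}. Let $J\to P_1$ be the Jacobian of $p_2$, and let $\mathcal J$ be its sheaf of sections. The twists $J_\xi$ of $J$ are projective K3 surfaces, classified by $\xi\in H^1(P_1,\mathcal J)\cong(\Q/\Z)^{20}$. The twist $J_\xi$ has a line bundle whose fiber degree is the order of $\xi$, and
\[
\Br(J_\xi)=H^1(P_1,\Pic_{J_\xi/P_1})=H^1(P_1,\mathcal J)/\langle\xi\rangle .
\]
We have $T_2=J_{\xi_2}$ with $\xi_2$ of order $2$. Choose $\xi_3$ of order $3$, and a very ample line bundle of fiber degree $3$ on $J_{\xi_3}$. Let $T_3$ be the blow-up of $J_{\xi_3}$ in the base points of a general pencil $q_3$ in this linear system. Containing some fiber over $P_1$ is a condition of codimension two, so no member of the pencil does. Thus $(p_3,q_3)$ is finite, and its fibers are line sections of plane cubics. The pencil is a Lefschetz pencil. It has singular members, since $e(T_3)>0$ and its members have genus at least two. This gives (i).

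Put $T'=J_{\xi_2}\times_{P_1}J_{\xi_3}$. On an \'etale cover of $P_1$, choose isomorphisms of twists $J_{\xi_2}\cong J_{\xi_3}$, with graphs $\Delta_i$. They differ by translations $c_{ij}$ that represent $\xi_3-\xi_2$. By the see-saw principle, $\Delta_j-\Delta_i$ has class $(-c_{ij},c_{ij})\in\Pic^0\times\Pic^0$ on the generic fiber of $T'\to P_1$. All fibers are integral, so $\Delta_j-\Delta_i$ is Cartier and has this class in $\Pic_{T'/P_1}$.

The ideal sheaves of the $\Delta_i$ therefore form a twisted sheaf on $T'$. Its twisting class is trivial locally over $P_1$. As $H^2(P_1,\mathbb G_m)=0$, the Leray spectral sequence shows that this class is determined by its image in $H^1(P_1,\Pic_{T'/P_1})$. So it equals $\beta_3-\beta_2$, where $\beta_d$ is the image of $\pm(\xi_3-\xi_2)$ in $\Br(J_{\xi_d})=\Br(T_d)$. This gives (ii). Let $\N$ be the pullback of this twisted sheaf to $T_2\times_{P_1}T_3$.

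The threefold $T'$ is singular exactly at the $24$ pairs of nodes. Let $\Sigma$ be their image in $P$. At a node, $(p_d,q_d)$ has local degree two. Its branch curve is smooth and simply tangent to the fiber over $P_1$, so it has the equation $4\tau=e_d^2$ for a suitable coordinate $e_d$. This gives the equations in (iii). The first component of the fiber product is the ordinary double point $u(e_2-u)=w(e_3-w)$. The graph $\Delta_i$ generates its local class group $\Z$, and the two generators are the classes of $(u,w)$ and $(u,e_3-w)$. After replacing $w$ by $e_3-w$ if necessary, we obtain (iii).
\end{proof}

\begin{construction}\label{con:B}
Choose affine coordinates $s_j$ on $P_j$ such that $(0,0)$ does not lie on the branch curve of $(p_d,q_d)$. Let $C_1$ be a curve of genus at least two, let $C_2,C_3$ be non-isogenous elliptic curves, and let $h_j\colon C_j\to P_j$ be finite maps that are unramified over $0$ and $\infty$. Let $k\subset\C$ be a countable algebraically closed field over which all the data so far are defined, and fix $\lambda\in\C\setminus k$. Consider
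\[
(\lambda h_1,\lambda h_2,\lambda h_3)\colon B:=C_1\times C_2\times C_3\longrightarrow P .
\]
Let $S_d\to C_1\times C_d$ and $Z_d\to B$ be the pullbacks of $T_d$. We keep the letters $\beta_d$, $\N$ and $\Sigma$ for their pullbacks to $Z_d$, $Z_2\times_BZ_3$ and $B$. Since $\Br(P_1\times P_d)=0$, the corestriction of $\beta_d$ to $B$ vanishes.
\end{construction}

\begin{lemma}\label{lem:basechange}
The map $B\to P$ is \'etale along $\Sigma$. The surface $S_d$ is smooth and connected, and $e(S_d)>0$. The class $\beta_d\in\Br(\C(Z_d))$ does not come from $\Br(\C(B))$.
\end{lemma}
\begin{proof}
The branch points of $\lambda h_j$ lie in $\lambda k^\times$, so they are not $k$-points of $P_j$. This proves the first claim, and shows that they are not critical values of $p_d$ or $q_d$. A point $(\lambda a,\lambda b)$ with $a,b\in k^\times$ does not lie on the branch curve of $(p_d,q_d)$, since that curve would otherwise contain a line through the origin. So the maps from $T_d$ and $C_1\times C_d$ to $P_1\times P_d$ are transversal, and $S_d$ is smooth.

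The fibers of $q_d$ are reduced and finite over $P_1$, so the fibers of $S_d\to C_d$ are reduced. The critical set of $S_d\to C_d$ is thus finite. It contains the preimage of the critical set of $q_d$, so it is non-empty. Counting the zeros of the 1-form pulled back from $C_d$ gives $e(S_d)>0$.

Let $K_0=k(s_1,s_2,s_3)$, and let $L_0/K_0$ be the extension of degree $d$ given by $T_d$. Put $\varepsilon=1/\lambda$, and let $k_1\subset\C$ be the algebraic closure of $k(\varepsilon)$. The $h_j$ are local coordinates centered at some $k$-point of $B$. Expanding functions there and substituting $h_j=\varepsilon s_j$ gives a $K_0$-embedding
\[
k_1(B)\hookrightarrow\Omega:=\bigcup_mK_0((\varepsilon^{1/m}));
\]
here we use that $\varepsilon,\varepsilon s_1,\varepsilon s_2,\varepsilon s_3$ are algebraically independent. Now $L_0\otimes_{K_0}\Omega=\bigcup_mL_0((\varepsilon^{1/m}))$ is a field, and $\Br(L_0)$ injects into its Brauer group. Hence $Z_d$ is irreducible over $k_1$, and $\beta_d$ is non-zero at its generic point. Both properties persist under the extension $k_1\subset\C$ of algebraically closed fields.

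If $\beta_d$ came from a class $\gamma\in\Br(\C(B))$, then corestriction would give $d\gamma=0$, and so $d\beta_d=0$. This is impossible, as the order of $\beta_d$ is prime to $d$.
\end{proof}

\subsection{The fivefold}
\begin{construction}\label{con:X}
Choose an \'etale cover of $B$ by affine varieties $B_i$ with the following properties. Over each $B_i$, the algebra of $Z_d$ has the form $\OO[t]/(\chi_d)$ with $\chi_d$ monic. The class $\beta_d$ is given by a \v Cech cocycle $c_d$ of units on $Z_d$. The twisted sheaf $\N$ is given by sheaves $\N_i$ whose gluing maps compose to $c_3c_2^{-1}$ on triple overlaps. Such a cover exists by Lemma~\ref{lem:K3}(i) and the finiteness of $Z_d\to B$.

Put $U_d=\C^d$. A \emph{representation} at $b\in B_i$ consists of
\begin{itemize}
\item endomorphisms $x_d$ of $U_d$ with characteristic polynomial $\chi_d(b)$, which make $U_d$ a module over the fiber of $Z_d$ at $b$;
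\item a map $\phi\colon\N_i|_b\to\Hom(U_2,U_3)$ of modules over the fiber of $Z_2\times_BZ_3$.
\end{itemize}
The condition on $x_d$ says that $U_d$ has the same length as the fiber of $Z_d$ at each point, so it does not depend on the generator $t$. A representation is \emph{stable} if $2\dim U_3'>3\dim U_2'$ for every non-zero proper subrepresentation $(U_2',U_3')$. Equality cannot occur, as $2$ and $3$ are coprime.

Once generators of $\N_i$ are chosen, the representations form a closed subvariety of the product of $B_i$ with a space of quiver representations. The group $G=(GL_2\times GL_3)/\mathbb G_m$ acts on it. Since $G$ rescales $\phi$, invariant functions depend only on $b$ and the characteristic polynomials, so they come from $B_i$. By King's construction \cite{Kin}, the stable locus is a principal $G$-bundle over a variety $M_i$. This variety is projective over $B_i$, with relatively ample line bundle $(\det U_3)^2\otimes(\det U_2)^{-3}$.

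On triple overlaps, the gluing maps of $\N$ change a representation by the action of $(c_2,c_3)$. So the $M_i$ glue to a proper algebraic space $M\to B$. The determinant of $c_d$ on $U_d$ is the norm of $c_d$, which represents the corestriction of $\beta_d$ and is thus a coboundary. This has two consequences. First, the ample line bundles glue, so $M$ is projective. Second, the bundles $U_d\otimes\det U_2\otimes(\det U_3)^{-1}$, which descend to the $M_i$, glue to a $\pm\beta_d$-twisted sheaf on $M\times_BZ_d$.

Let $B^\circ\subset B$ be the open set over which $Z_2$ and $Z_3$ are \'etale. Over $B^\circ$, the twisted sheaves just constructed are invertible. Moreover, $M\to B$ is \'etale locally trivial there. Its fiber is the quotient of the stable $3\times2$ matrices by the diagonal tori, which is the toric surface of a hexagon. We define $X\subset M$ as the closure of $M|_{B^\circ}$. Its generic fiber $V$ over $B$ is geometrically rational, and
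\begin{equation}\label{eq:split}
\beta_d\ \text{ vanishes on }\ V\times_{\C(B)}\C(Z_d).
\end{equation}
\end{construction}

\begin{proposition}\label{prop:form}
The fivefold $X$ is smooth. If $\omega_d$ is a general holomorphic 1-form on $C_d$, then $\omega=\omega_2+\omega_3$ has no zeros on $X$.
\end{proposition}
\begin{proof}
We check both claims on the preimage of $X$ in the space of stable representations, working analytically locally on $B$.

\emph{Points outside $\Sigma$.} Here $\N$ is free, so $\phi$ is an arbitrary linear map $U_2\to U_3$. The space of representations is $Q_2\times_BQ_3\times\C^6$, where $Q_d=\{(b,x_d)\}$. We can choose $\chi_d$ to depend only on $C_1\times C_d$.

By stability, $\phi$ cannot send an eigenvector of $x_2$ into an eigenspace of $x_3$. Hence $x_3$ is not scalar. Also, at least one of $x_2,x_3$ is cyclic. Indeed, otherwise $x_2$ is scalar and $x_3$ has a two-dimensional eigenspace, whose preimage under $\phi$ is non-zero.

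At a matrix with characteristic polynomial $\chi$ and minimal polynomial $\mu$, the image of the differential of $x\mapsto\det(t-x)$ consists of the multiples of $\chi/\mu$ of degree less than $\deg\chi$. So $Q_d\to B$ is smooth where $x_d$ is cyclic. If $x_d$ is not cyclic, then in our situation $\chi/\mu=t-z$ for a multiple root $z$. Smoothness of $Z_d$ at $(b,z)$ means that $b\mapsto\chi_d(b)(z)$ has non-zero differential. So $Q_d$ is smooth in this case too.

Suppose that $x_3$ is cyclic; the other case is symmetric. Then the space of representations is smooth over the manifold $Q_2$, which is locally a product with factor $C_3$. Hence $X$ is smooth, and a tangent vector of $B$ in the direction of $C_3$ lifts to $X$. The form $\omega$ does not vanish on such a lift.

\emph{Points of $\Sigma$.} We use the coordinates of Lemma~\ref{lem:K3}(iii). Up to the action of $GL_3$, we can fix the decomposition $U_3=U'\oplus U''$ given by the two components of $Z_3$, where $\dim U'=2$. Let $x$ and $y$ be the actions of $u$ on $U_2$ and of $w$ on $U'$, and write $\bar x=\tr(x)-x$. The ideal $(u,w)$ has the relations $w\cdot u=u\cdot w$ and $(e_3-w)\cdot w=(e_2-u)\cdot u$. So a representation consists of $x,y$ with $\det x=\det y$, an arbitrary map $U_2\to U''$, and maps $\phi_1,\phi_2\colon U_2\to U'$ with
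\begin{equation}\label{eq:node}
y\phi_1=\phi_2x,\qquad\bar y\phi_2=\phi_1\bar x .
\end{equation}
It lies over the point $(\tau,e_2,e_3)=(\det x,\tr x,\tr y)$.

Stability forces $(\phi_1,\phi_2)\neq0$. Where $\tau\ne0$, the equations give $\det\phi_1=\det\phi_2$, and by continuity this holds on the whole preimage of $X$. So $(\phi_1,\phi_2)$ lies on a punctured quadric cone $\mathcal C\subset\C^8$, which is smooth.

We claim that, for every point of $\mathcal C$, the solutions $(x,y)$ of \eqref{eq:node} form a four-dimensional space $\Pi$ that is isotropic for the non-degenerate quadratic form $\det x-\det y$. If $\phi_1$ and $\phi_2$ are invertible, then $\Pi=\{y=\phi_2x\phi_1^{-1}\}$. Otherwise we use that the equations are invariant under
\[
(x,y,\phi_1,\phi_2)\longmapsto(g_4xg_3^{-1},\,g_1yg_2^{-1},\,g_2\phi_1g_3^{-1},\,g_1\phi_2g_4^{-1}),\qquad g_i\in SL_2 .
\]
With $E=\operatorname{diag}(1,0)$, this leaves three cases:
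\[
\begin{array}{c|l}
(\phi_1,\phi_2)&\text{equations of }\Pi\\\hline
(E,E)&x_{11}=y_{11},\ \ x_{22}=y_{22},\ \ x_{12}=y_{21}=0\\
(E,0)&x_{12}=x_{22}=y_{11}=y_{21}=0\\
(0,E)&x_{11}=x_{12}=y_{21}=y_{22}=0
\end{array}
\]
The claim holds in each of them.

The spaces $\Pi$ thus form a vector bundle over $\mathcal C$, and the stable representations with $(\phi_1,\phi_2)\in\mathcal C$ form a manifold. The preimage of $X$ is the closure of a Zariski open subset of this manifold, hence a union of connected components. So $X$ is smooth.

At the given point of $\Sigma$, write $\omega=a_2\,de_2+a_3\,de_3$. By generality, $a_2^2\neq a_3^2$. If $\omega$ had a zero over this point, then $a_2\tr x+a_3\tr y$ would vanish on some $\Pi$. This linear form is the pairing with $(a_2I,-a_3I)$. That vector would thus lie in $\Pi^\perp=\Pi$, although it is not isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
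We show that $X\times\PP^{n-5}$ has the required properties. It carries a 1-form without zeros by Proposition~\ref{prop:form}.

Let $X'$ be a compact K\"ahler manifold bimeromorphic to a finite \'etale cover of $X\times\PP^{n-5}$. It is Moishezon, hence projective. Both properties that we want to exclude pass to finite \'etale covers of $X'$. Since $\pi_1(X)=\pi_1(B)$, we may therefore assume that the cover is induced by a product of finite \'etale covers $C_j'\to C_j$. These are defined over $k$. With the maps $C'_j\to C_j\to P_j$ and the same $\lambda$, they satisfy the assumptions of Construction~\ref{con:B}. So Lemma~\ref{lem:basechange} and \eqref{eq:split} hold for them, and after renaming we may assume that $X'$ is birational to $X\times\PP^{n-5}$. As $B$ contains no rational curves, we get a morphism $f\colon X'\to B$. Its generic fiber $V'$ is geometrically rational.

\emph{Step 1: a summand of $Rf_*\Q$.} Put $K=\C(B)$ and $L=\C(Z_d)$, with absolute Galois groups $G_L\subset G_K$. The Hochschild--Serre spectral sequence gives an exact sequence
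\[
\Pic(V'_{\bar K})^{G_L}\longrightarrow\Br(L)\longrightarrow\Br(L(V')),
\]
compatible with the same sequence over $K$. By \eqref{eq:split}, $\beta_d$ is the image of a $G_L$-invariant class $\ell$. By Lemma~\ref{lem:basechange}, $\ell$ is not $G_K$-invariant.

Write $\Q[G_K/G_L]=\Q\oplus\varrho$. The representation $\varrho$ is irreducible over $\Q$, since $d$ is prime. As $\Pic(V'_{\bar K})$ is torsion free, $\ell$ defines an embedding of $\varrho$ into $\Pic(V'_{\bar K})_\Q$. Hence $\varrho$ is a summand of $R^2f_*\Q$ on a dense open subset of $B$. By the decomposition theorem \cite{BBD}, a shift of its intersection complex is a summand of $Rf_*\Q$.

Write $\Q\oplus\mathcal R_d$ for the direct image of $\Q_{S_d}$ on $C_1\times C_d$. Since $Z_d$ is smooth and finite over $B$, the intersection complex of $\varrho$ is, up to shift, the pullback of $\mathcal R_d$. We conclude that a shift of $\mathcal R_d$ is a summand of the derived direct image of $\Q_{X'}$ on $C_1\times C_d$.

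\emph{Step 2: no submersion onto a torus.} Suppose that $X'\to A$ is a submersion onto a positive-dimensional torus. It factors through a submersion $a=a_1+a_2+a_3\colon B\to A$, with $a_j\colon C_j\to A$ and with $a_2,a_3$ homomorphisms. The induced map from $C_1$ to $A/(a_2(C_2)+a_3(C_3))$ is a submersion. As $C_1$ has genus at least two, this quotient is zero.

Replacing $A$ by a quotient, we may thus assume that $A$ is an elliptic curve isogenous to some $C_d$. Since $C_2$ and $C_3$ are not isogenous, $a$ factors through a map $a'\colon C_1\times C_d\to A$. By Ehresmann's theorem and Step 1, the cohomology sheaves of $Ra'_*\mathcal R_d$ are local systems on $A$. So $\chi(C_1\times C_d,\mathcal R_d)=0$, and
\[
e(S_d)=e(C_1\times C_d)+\chi(C_1\times C_d,\mathcal R_d)=0 .
\]
This contradicts Lemma~\ref{lem:basechange}.

\emph{Step 3: no torus fiber bundle.} Suppose that $X'$ is a torus fiber bundle. Its fibers map to points in $C_1$. If one fiber maps onto some $C_d$, then all fibers do, and $X'\to C_d$ is a submersion. This contradicts Step 2. So $f$ contracts all the tori. A general fiber of $f$ is then a projective torus fiber bundle. It is also rational, hence simply connected, which contradicts Lemma~\ref{lem:bundle}(i).
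\end{proof}

\end{document}
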